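\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\G}{\vec G}
\newcommand{\vS}{\vec S}
\newcommand{\vN}{\vec N}
\newcommand{\vm}{\vec m}
\newcommand{\vX}{\vec X}
\newcommand{\vY}{\vec Y}
\newcommand{\vB}{\vec B}
\newcommand{\vU}{\vec U}
\newcommand{\vV}{\vec V}
\newcommand{\vW}{\vec W}
\newcommand{\vF}{\vec F}
\newcommand{\hs}{\hat{\vec\sigma}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pr}{\mathbb P}
\newcommand{\Erw}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
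\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cinf}{c_{\mathrm{inf}}^{\mathrm{TGT}}}
\newcommand{\whp}{w.h.p.}

\title{A Short Proof of the Information-Theoretic Phase Transition\\ in Threshold Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Threshold Group Testing (TGT), $k=\lfloor n^\theta\rfloor$ defective items have to be found among $n$ items by tests that report whether a pool contains at least $t$ defectives. Van der Hofstad, M\"uller and Riddlesden showed that exact recovery on the constant-column design has a sharp phase transition at $\cinf k\log(n/k)$ tests. For $t\ge3$, their upper bound assumes an analytic conjecture.

We give a short, self-contained proof of both bounds that works for every $t\geq 1$ and needs no conjecture. The lower bound consists of two applications of one counting lemma. For the upper bound we condition on the tests chosen by the defective items. A symmetry argument and Han's inequality then exclude solutions far from the truth, and a single geometric series excludes those close to it.
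\end{abstract}

\noindent\textbf{MSC2020:} Primary 68W20, 62B10; secondary 68P30.\\
\textbf{Keywords:} Threshold group testing, constant-column design, entropy.

\tableofcontents

\section{Introduction}\label{Sec:Intro}

This article is about \emph{threshold group testing} (TGT) without a gap. An unknown set of $k$ out of $n$ items is defective. A test is applied to a pool of items and reports only whether the pool holds at least $t$ defectives, where $t\ge1$ is fixed. All pools are chosen in advance, and one asks how many are needed to determine the defective set exactly.

The case $t=1$ is Dorfman's \emph{classical group testing} (CGT) \cite{dorfman}, and larger thresholds go back to Damaschke \cite{damaschke}. Van der Hofstad, M\"uller and Riddlesden \cite{HMR} recently located the phase transition of TGT on the constant-column design. We give a short proof of their theorem, which also removes its unproved hypothesis.

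\subsection{Model}\label{SSec:Model}

Fix $\theta\in(0,1)$ and an integer $t\ge1$, and let $k=\lfloor n^\theta\rfloor$. The set $\vS$ of \emph{defectives} is a uniformly random $k$-subset of $[n]$.\footnote{Random objects are set in boldface, and logarithms are natural. Limits are taken as $n\to\infty$, and \emph{with high probability} (\whp) means with probability $1-o(1)$.} In the \emph{constant-column design} $\G=\G(n,m,\Delta)$, every item throws $\Delta$ \emph{balls} into the set $[m]$ of tests. The balls land uniformly at random, independently of each other and of $\vS$.

For $T\subseteq[n]$, the \emph{load} $\vN_a(T)$ is the number of balls that the items of $T$ throw into test $a$. Thus, as in \cite{HMR}, items are counted with multiplicity. Put
\[
 \hs(T)=\big(\ind\{\vN_a(T)\ge t\}\big)_{a\in[m]}\in\{0,1\}^m .
\]
The vector of test results is $\hs=\hs(\vS)$. Test $a$ is \emph{positive} if $\hs_a=1$ and \emph{negative} otherwise. An algorithm, which may be randomised, receives $\G$, $\hs$ and $k$. It \emph{succeeds} if it outputs $\vS$.

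\subsection{Main Result and Motivating Question}\label{SSec:Main}

The upper bound in \cite{HMR} rests on a first moment calculation, whose exponent has to be negative for every value of the overlap. This is proved there for $t=2$ and assumed for $t\ge3$ \cite[Conjecture~1.2]{HMR}. The threshold constant itself involves no overlap parameter, which prompts the following question.

\begin{quote}\itshape
Is there a structural reason, valid for every $t$, why intermediate overlaps play no role in the phase transition?
\end{quote}

\subsubsection{The Sublinear Regime}

Write $H(x)=-x\log x-(1-x)\log(1-x)$, with $H(0)=H(1)=0$. For $r>0$, let
\[
 q(r)=\pr(\Po(r)\le t-1),\qquad p(r)=\pr(\Po(r)=t-1).
\]
Both numbers lie in $(0,1)$. Following \cite{HMR}, define
\begin{equation}\label{eq:c12}
 c_1(r)=\frac1{H(q(r))},\qquad c_2(r,\theta)=\frac{\theta}{-(1-\theta)\,r\log(1-p(r))}
\end{equation}
and
\begin{equation}\label{eq:cinf}
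 \cinf=\inf_{r>0}\max\{c_1(r),c_2(r,\theta)\}\in[1/\log2,\infty).
\end{equation}

\begin{theorem}\label{Thm:Main}
Let $0<\theta<1$, $k=\lfloor n^\theta\rfloor$, $t\ge1$ and $\eps>0$.
\begin{enumerate}
\item[\textup{(a)}] If $m<(1-\eps)\cinf k\log(n/k)$, then for every choice of $\Delta=\Delta(n)$, every algorithm has success probability $o(1)$ on $\G(n,m,\Delta)$.
\item[\textup{(b)}] If $m>(1+\eps)\cinf k\log(n/k)$, then for a suitable $\Delta=\Delta(n)$, some algorithm succeeds \whp\ on $\G(n,m,\Delta)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.3]{HMR} with the conjecture deleted from the hypotheses of part~(b). The answer to the question above is that the entropy of a test result, given the balls of $\ell$ of the defectives, is a concave function of $\ell$ (Lemma~\ref{Lem:Han}).

\subsubsection{The Linear Regime}

The second theorem of \cite{HMR} concerns a positive density of defectives. It is independent of Theorem~\ref{Thm:Main}, and we include a brief proof for completeness.

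\begin{theorem}[cf.\ {\cite[Theorem~1.5]{HMR}}]\label{Thm:Lin}
Let $t\ge2$, $\alpha\in(0,1)$, $M>0$ and $C=-1/(4M^2\log(1-\alpha))$. Suppose that the items are defective independently with probability $\alpha$. Consider designs without multi-edges that have at most $Cn\log n$ tests, item degrees at most $\log^4n$ and test degrees at most $M$. Uniformly over all such designs and all algorithms, the probability of exact recovery is $o(1)$.
\end{theorem}

\subsection{Previous Work}\label{SSec:Prev}

For $t=1$, Theorem~\ref{Thm:Main} is due to Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL}, and \cite{HMR} extends their method. From these two papers we keep the notions of pivotal tests and disguised items, and the division of the upper bound into small and large overlaps.

Two further papers treat TGT in this regime. Coja-Oghlan et al.\ \cite{SPOT} attain $\cinf$ for all $t$ with a polynomial-time algorithm, but on a spatially coupled design. Tran, McMorrow and Scarlett \cite{TMS} let each test have its own threshold. They prove a converse for designs satisfying regularity conditions, which agrees with Theorem~\ref{Thm:Main}(a) for large $\theta$, while their algorithms combine different thresholds. Neither paper gives Theorem~\ref{Thm:Main}(b), and we know of no earlier unconditional proof of it for $t\ge3$.

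\paragraph{Origins of the Tools.}
The individual tools below are classical. Lemma~\ref{Lem:Few} is the counting argument of Baldassini, Johnson and Aldridge \cite{BJA}, in the form in which Aldridge \cite{aldridge} applied it to typical results of Bernoulli designs. Aldridge also uses consistent sets of size $k-1$, together with a separate estimate for non-defective items. Scarlett \cite{scarlett} compares sets of sizes $k$ and $k-1$ in a converse for noisy adaptive testing.

Conditioning on the items shared by the true set and a competitor is standard in the information-theoretic treatment of group testing \cite{MM,AS,SC}. Chen and Scarlett \cite{CS} carry it out for noisy CGT on the constant-column design, using information densities. Our substitute for those, the bound \eqref{eq:orbit}, is in the spirit of the method of types \cite[Chapter~11]{CT}. Lemma~\ref{Lem:Han} is a form of Han's inequality \cite{han}. Its role for symmetric test functions goes back to Malyutov and Mateev \cite{MM}; see also \cite[Chapter~4]{AJS}. Raising a union bound to a fractional power is Gallager's device \cite{gallager}, used for group testing in \cite{AS}. McDiarmid's inequality is applied to the constant-column design in \cite{JAS,TMS}.

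\subsection{Discussion and Outlook}\label{SSec:Discussion}

\paragraph{Proof Strategy.}
The proof in \cite[Sections~2--4 and Appendices~B--D]{HMR} conditions on the degrees of the tests. This makes the items dependent, and independence is then recovered through auxiliary models and local limit theorems. We condition only on balls of defective items, so all other balls stay independent and uniform. Four further changes shorten the argument.
\begin{enumerate}
\item \emph{Disguised items.} One disguised defective is enough for the lower bound, because $\binom n{k-1}=o\big(\binom nk\big)$. We find one by exposing the defectives in two rounds. This replaces two second moment calculations, and non-defective items need not be examined at all.
\item \emph{Small overlap.} Tests that receive the same load from the shared items are exchangeable. The probability that a competitor reproduces $\hs$ is therefore at most the reciprocal of a product of binomial coefficients. Han's inequality bounds this product for all overlaps at once.
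\item \emph{Large overlap.} One fractional moment replaces the rigidity event of \cite{HMR} and the first moment calculation conditioned on it.
\item \emph{Optimisation.} We parametrise by the mean load $k\Delta/m$ throughout. We then need no property of the optimisation problem \eqref{eq:cinf}, not even the existence of a minimiser.
\end{enumerate}
Beyond elementary probability, we use only the three textbook facts stated in Appendix~\ref{App:Tools}.

\paragraph{Future Directions.}
We bypass \cite[Conjecture~1.2]{HMR} and do not decide it; Remark~\ref{Rem:Conj} explains the relation. We also leave open the question from \cite{HMR} whether Theorem~\ref{Thm:Main}(a) extends to arbitrary designs.

\subsection{Outline}

Section~\ref{Sec:Start} contains a concentration lemma and a counting lemma. Parts (a) and (b) of Theorem~\ref{Thm:Main} are proved in Sections~\ref{Sec:Lower} and~\ref{Sec:Upper}, and Theorem~\ref{Thm:Lin} is proved in Section~\ref{Sec:Linear}.

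\section{Getting Started}\label{Sec:Start}

\subsection{Preliminaries}

The law of $\G$ is invariant under relabelling the items. When estimating the probability of an event that does not involve an algorithm, we therefore fix $\vS=S$. For $L\subseteq S$, we write $\G_L$ for the positions of the balls of the items in $L$. A test $a$ is \emph{pivotal for $L$} if $\vN_a(L)=t-1$. Once $r$ is fixed, we abbreviate $p=p(r)$ and $q=q(r)$.

\subsection{Concentration in the Constant-Column Design}

For $L\subseteq S$ and $0\le b<t$, let $\vm_b(L)$ be the number of tests $a$ with $\vN_a(L)=b$. Let $\vm_b^-(L)$ be the number of these tests that are negative, that is, have $\vN_a(S)<t$. Denote by $\cE$ the event that each of these $2t\cdot2^k$ random variables is within $2k\sqrt\Delta$ of its expectation. This event is determined by $\G_S$.

\begin{lemma}\label{Lem:Conc}
The event $\cE$ occurs \whp
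\end{lemma}

\begin{proof}
Each variable is a function of $k\Delta$ independent balls, and moving one ball changes it by at most $2$. Theorem~\ref{Thm:McD} and a union bound give $1-\pr(\cE)\le 2t\cdot2^k\cdot2\e^{-2k}=o(1)$.
\end{proof}

We apply the lemma only when $k\Delta/m\to r\in(0,\infty)$ and $\Delta\to\infty$. In that case $2k\sqrt\Delta=o(m)$. Since $\vN_a(L)$ has law $\Bin(|L|\Delta,1/m)$, the Poisson limit theorem then shows that on $\cE$,
\begin{equation}\label{eq:pivotal}
 \vm_{t-1}(L)=(p+o(1))m\qquad\text{if }|L|=(1-o(1))k .
\end{equation}

\subsection{Counting and Recovery}

\begin{lemma}\label{Lem:Few}
Assign to each design $G$ a set $\cY(G)\subseteq\{0,1\}^m$ of size at most $K$. If $\hs\in\cY(\G)$ \whp\ and $K=o\big(\binom nk\big)$, then every algorithm has success probability $o(1)$.
\end{lemma}

\begin{proof}
Fix $\G=G$ and the internal randomness of the algorithm. The set $\vS$ is still uniform, and the algorithm has at most $K$ different outputs on inputs from $\cY(G)$. Hence the success probability is at most $K/\binom nk+\pr(\hs\notin\cY(\G))$.
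\end{proof}

\section{Information-Theoretic Lower Bound}\label{Sec:Lower}

\begin{proposition}[Theorem~\ref{Thm:Main}(a)]\label{Prop:Lower}
If $m<(1-\eps)\cinf k\log(n/k)$, then for every $\Delta=\Delta(n)$, every algorithm has success probability $o(1)$.
\end{proposition}

By passing to a subsequence, we will be able to assume that
\begin{equation}\label{eq:limits}
 \frac m{k\log(n/k)}\to c\in[0,\infty),\qquad \frac{k\Delta}m\to r\in[0,\infty].
\end{equation}
We extend $q$ by $q(0)=1$ and $q(\infty)=0$. The constants $c_1$ and $c_2$ come from two choices of $\cY$ in Lemma~\ref{Lem:Few}.

\subsection{Typical Test Results}

\begin{lemma}\label{Lem:Typical}
If \eqref{eq:limits} holds with $cH(q(r))<1$, then every algorithm has success probability $o(1)$.
\end{lemma}

\begin{proof}
Recall that $\binom nk\ge(n/k)^k$. If $c=0$, apply Lemma~\ref{Lem:Few} with $\cY=\{0,1\}^m$.

Let $c>0$. The fraction $\vF=\vm_0^-(\emptyset)/m$ of negative tests has mean $\pr(\Bin(k\Delta,1/m)<t)\to q$. Moreover, $\vF\to q$ in probability. For $0<r<\infty$ this follows from Lemma~\ref{Lem:Conc}. For $r=0$ and $r=\infty$ it follows from Markov's inequality, applied to $1-\vF$ and $\vF$ respectively.

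Thus, for some $\eta_n\to0$, the vector $\hs$ lies \whp\ in the set $\cY$ of vectors whose fraction of zeros is within $\eta_n$ of $q$. By Fact~\ref{Fact:Binom},
\[
 |\cY|\le(m+1)\e^{mH(q)+o(m)}=(n/k)^{(cH(q)+o(1))k},
\]
so Lemma~\ref{Lem:Few} applies.
\end{proof}

\subsection{Disguised Items}

Call a defective $x\in S$ \emph{disguised} if $\hs(S\setminus\{x\})=\hs(S)$.

\begin{lemma}\label{Lem:Disguised}
If \eqref{eq:limits} holds with $0<r<\infty$ and $0<c<c_2(r,\theta)$, then \whp\ some defective is disguised, and every algorithm has success probability $o(1)$.
\end{lemma}

\begin{proof}
Fix $A\subseteq S$ of size $j=\lceil k/\log^2n\rceil$ and let $L=S\setminus A$. Condition on $\G_L$. By Lemma~\ref{Lem:Conc} and \eqref{eq:pivotal}, we may assume that $\vm_{t-1}(L)=(p+o(1))m$.

Call $x\in A$ \emph{free} if its balls land in $\Delta$ distinct tests, none of which is pivotal for $L$. By \eqref{eq:limits} we have $\Delta=(1+o(1))\,cr\frac{1-\theta}\theta\log k$. So the items of $A$ are free independently, each with probability
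\[
 \rho=\prod_{i=0}^{\Delta-1}\Big(1-\frac{\vm_{t-1}(L)+i}m\Big)=(1-p+o(1))^\Delta=k^{-c/c_2(r,\theta)+o(1)}.
\]
The number $\vV$ of free items has law $\Bin(j,\rho)$, and $j\rho\to\infty$ because $c<c_2(r,\theta)$. Hence $\vV\ge j\rho/2$ \whp

Let $\vW$ count the free items that share a test with another item of $A$. Given the balls of $x\in A$, each ball of $A\setminus\{x\}$ lands in a test of $x$ with probability at most $\Delta/m$. Therefore
\[
 \Erw[\vW\mid\G_L]\le j\rho\cdot j\Delta^2/m=O(j\rho/\log n),
\]
and Markov's inequality gives $\vW<j\rho/2$ \whp

So \whp\ some free item $x$ shares no test with the rest of $A$. Each test $a$ containing $x$ then satisfies $\vN_a(S\setminus\{x\})=\vN_a(L)\ne t-1$ and receives exactly one ball from $x$. Thus $x$ is disguised.

It follows that \whp\ $\hs$ lies in $\cY(\G)=\{\hs(T):T\subseteq[n],\ |T|=k-1\}$. This set has at most $\binom n{k-1}=\frac k{n-k+1}\binom nk$ elements, so Lemma~\ref{Lem:Few} applies.
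\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Lower}}

Suppose that the success probability of some algorithm is bounded away from zero along a subsequence. Pass to a further subsequence on which \eqref{eq:limits} holds; then $c<\cinf$. Lemma~\ref{Lem:Typical} forces $cH(q(r))\ge1$, so $0<r<\infty$ and $c\ge c_1(r)>0$. Since $c<\cinf\le\max\{c_1(r),c_2(r,\theta)\}$, we get $c<c_2(r,\theta)$. This contradicts Lemma~\ref{Lem:Disguised}. \qed

\section{Information-Theoretic Upper Bound}\label{Sec:Upper}

A \emph{competing solution} is a $k$-set $T\ne S$ with $\hs(T)=\hs(S)$. Its \emph{overlap} with $S$ is $|T\cap S|$.

\begin{proposition}[Theorem~\ref{Thm:Main}(b)]\label{Prop:Upper}
If $m>(1+\eps)\cinf k\log(n/k)$, then for a suitable $\Delta$ there is \whp\ no competing solution. In particular, exhaustive search over the $k$-sets succeeds \whp
\end{proposition}

In the next two lemmas we assume that, for constants $c,r\in(0,\infty)$,
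\begin{equation}\label{eq:upper}
 m\ge ck\log(n/k),\qquad k\Delta/m\to r .
\end{equation}
In particular, $k=o(m)$ and $\Delta\ge(cr(1-\theta)-o(1))\log n$.

\begin{lemma}[Small overlap]\label{Lem:Small}
If $c>c_1(r)$, then for every fixed $\delta>0$, \whp\ no competing solution $T$ has $|T\setminus S|>\delta k$.
\end{lemma}

\begin{lemma}[Large overlap]\label{Lem:Large}
If $c>c_2(r,\theta)$, then for some fixed $\delta>0$, \whp\ no competing solution $T$ has $|T\setminus S|\le\delta k$.
\end{lemma}

\subsection{Small Overlap -- Symmetry and Entropy}

We write $\cH$ for the Shannon entropy of a random variable.

\begin{lemma}\label{Lem:Han}
Let $\vX_1,\dots,\vX_k$ be i.i.d.\ with finitely many values, and let $\vY$ be a symmetric function of them. Then for $0\le\ell\le k$,
\[
 h_\ell:=\cH(\vY\mid\vX_1,\dots,\vX_\ell)\ge\frac{k-\ell}k\,\cH(\vY).
\]
\end{lemma}

\begin{proof}
For $1\le\ell\le k$, expand $\cH(\vY,\vX_\ell\mid\vX_1,\dots,\vX_{\ell-1})$ by the chain rule in both orders. By independence, and then by symmetry,
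\begin{align*}
 h_{\ell-1}-h_\ell&=\cH(\vX_\ell)-\cH(\vX_\ell\mid\vY,\vX_1,\dots,\vX_{\ell-1})\\
 &=\cH(\vX_k)-\cH(\vX_k\mid\vY,\vX_1,\dots,\vX_{\ell-1}).
\end{align*}
Conditioning does not increase entropy, so these $k$ differences are non-decreasing in $\ell$. As $h_k=0$, they sum to $\cH(\vY)$, and $h_\ell$ is the sum of the $k-\ell$ largest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Small}]
Fix a $k$-set $T$, let $L=T\cap S$ and $j=k-|L|$, and condition on $\G_S$. Consider the permutations of the tests that preserve all loads $\vN_a(L)$. The balls of $T\setminus S$ are still independent and uniform, so these permutations preserve the conditional law of $\hs(T)$. All vectors in the orbit of $\hs(S)$ are therefore equally likely values of $\hs(T)$. An element of this orbit is specified by choosing, for each $b<t$, which $\vm_b^-(L)$ of the $\vm_b(L)$ tests of load $b$ are negative. Hence
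\begin{equation}\label{eq:orbit}
 \pr\big(\hs(T)=\hs(S)\mid\G_S\big)\le\prod_{b<t}\binom{\vm_b(L)}{\vm_b^-(L)}^{-1}.
\end{equation}

We evaluate this bound on the event $\cE$. Let $\psi(u,v)=uH(v/u)$, with $\psi(0,0)=0$. This function is continuous on the compact set $\{0\le v\le u\le1\}$, and hence uniformly continuous. Under the unconditioned law of $\G$, consider $\vB=\vN_1(L)$ and $\vY=\ind\{\vN_1(S)\ge t\}$. The expectations of $\vm_b(L)/m$ and $\vm_b^-(L)/m$ are $\pr(\vB=b)$ and $\pr(\vB=b,\vY=0)$. So by Fact~\ref{Fact:Binom}, on $\cE$ and uniformly in $L$,
\begin{align*}
 \frac1m\sum_{b<t}\log\binom{\vm_b(L)}{\vm_b^-(L)}
 &=\sum_{b<t}\psi\Big(\frac{\vm_b(L)}m,\frac{\vm_b^-(L)}m\Big)+o(1)\\
 &=\sum_{b<t}\psi\big(\pr(\vB=b),\pr(\vB=b,\vY=0)\big)+o(1)=\cH(\vY\mid\vB)+o(1).
\end{align*}
The last step uses that $\vB\ge t$ forces $\vY=1$.

Apply Lemma~\ref{Lem:Han} to the i.i.d.\ variables $\vN_1(\{x\})$, $x\in S$, listing those with $x\in L$ first. The conditional law of $\vY$ given the variables indexed by $L$ depends only on their sum $\vB$. Thus $\cH(\vY\mid\vB)\ge\frac jk\cH(\vY)=\frac jk(H(q)+o(1))$, and on $\cE$,
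\begin{equation}\label{eq:single}
 \pr\big(\hs(T)=\hs(S)\mid\G_S\big)\le\exp\Big(-\frac jk\,mH(q)+o(m)\Big),
\end{equation}
uniformly in $T$.

By \eqref{eq:upper} and $k^j/j!\le\e^k$, the number of $k$-sets $T$ with $|T\setminus S|=j$ is at most
\[
 \binom kj\frac{n^j}{j!}\le\binom kj\e^k\Big(\frac nk\Big)^j\le\binom kj\e^k\exp\Big(\frac jk\cdot\frac mc\Big).
\]
The assumption $c>c_1(r)$ says that $H(q)>1/c$. On $\cE$, the sum of \eqref{eq:single} over all $T$ with $j>\delta k$ is therefore at most
\[
 (2\e)^k\exp\big(-\delta(H(q)-1/c)\,m+o(m)\big)=o(1),
\]
because $k=o(m)$. Lemma~\ref{Lem:Conc} completes the proof.
\end{proof}

\begin{remark}\label{Rem:Conj}
Let $w(y\mid b)=\pr(\vY=y\mid\vB=b)$. Our exponent per test is $\Erw\log w(\vY\mid\vB)=-\cH(\vY\mid\vB)$. The exponent per test in \cite[Conjecture~1.2]{HMR} is the Poisson limit of $\Erw\log\Erw[w(\vY\mid\vB)\mid\vY]$, which is at least as large by Jensen's inequality. The conjecture thus comes from averaging over the loads of the shared items. We can fix these loads instead, because $S$ has only $2^k=\e^{o(m)}$ subsets.
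\end{remark}

\subsection{Large Overlap}

\begin{proof}[Proof of Lemma~\ref{Lem:Large}]
The assumption $c>c_2(r,\theta)$ says that $\theta+cr(1-\theta)\log(1-p)<0$. We can therefore fix $\eta\in(0,p/4)$ so small that
\begin{equation}\label{eq:xi}
 \xi:=k\,n^\eta(1-p+4\eta)^\Delta=o(1).
\end{equation}
Set $\gamma=\eta^{1/\eta}\le\eta$ and $\delta=\gamma/(2r)$, and let $n$ be large. Fix $A\subseteq S$ of size $j$ with $1\le j\le\delta k$, so that $j\Delta\le\gamma m$, and put $L=S\setminus A$. Let $\vU$ be the number of tests that are pivotal for $L$ and receive a ball from $A$.

These $\vU$ tests are positive. If $T$ is a competing solution with $T\cap S=L$, then each of them receives one of the $j\Delta$ balls of $T\setminus S$, and different tests receive different balls. For a fixed $T$ and given $\G_S$, this has probability at most $(j\Delta/m)^{\vU}\le\gamma^{\vU}$. There are at most $n^j$ choices of $T$. Using $\min\{1,z\}\le z^\eta$ and $\gamma^\eta=\eta$, we obtain
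\begin{equation}\label{eq:gallager}
 \pr\big(\text{some competing solution has }T\cap S=L\mid\G_S\big)\le\min\{1,n^j\gamma^{\vU}\}\le n^{\eta j}\eta^{\vU}.
\end{equation}

Removing $A$ from $S$ changes the load of at most $j\Delta\le\eta m$ tests. So on $\cE$, \eqref{eq:pivotal} gives
\[
 \vm_{t-1}(L)\ge\vm_{t-1}(S)-\eta m\ge(p-2\eta)m .
\]
Condition on any $\G_L$ with $\vm_{t-1}(L)\ge(p-2\eta)m$, and throw the balls of $A$ one at a time. Whatever the earlier balls did, the next one hits a new pivotal test with probability at least $p-3\eta$. Each ball thus contributes a factor to $\eta^{\vU}$ whose conditional mean is at most $(1-p+3\eta)+\eta$. Hence
\[
 \Erw\big[\ind_{\cE}\,\eta^{\vU}\big]\le(1-p+4\eta)^{j\Delta}.
\]
There are at most $k^j$ sets $A$ of size $j$. By \eqref{eq:gallager} and \eqref{eq:xi}, the probability that $\cE$ occurs and some competing solution has $|T\setminus S|\le\delta k$ is at most $\sum_{j\ge1}\xi^j=o(1)$. Lemma~\ref{Lem:Conc} completes the proof.
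\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Upper}}

Let $c=(1+\eps)\cinf$. By \eqref{eq:cinf}, there is $r>0$ with $c>\max\{c_1(r),c_2(r,\theta)\}$. Take $\Delta=\lceil rm/k\rceil$, so that \eqref{eq:upper} holds. Lemma~\ref{Lem:Large} provides $\delta>0$, and Lemma~\ref{Lem:Small} applies with this $\delta$. Together they exclude all competing solutions \whp \qed

\medskip
This completes the proof of Theorem~\ref{Thm:Main}.

\section{Linear Number of Defectives}\label{Sec:Linear}

As in \cite[Section~5]{HMR}, which follows Hintze et al.\ \cite{hintze}, we select items with disjoint neighbourhoods and give the algorithm extra information.

\begin{proof}[Proof of Theorem~\ref{Thm:Lin}]
Let $B(x)$ consist of $x$ and all items that share a test with $x$. Since $\sum_x(|B(x)|-1)\le M^2Cn\log n$, at least $n/2$ items satisfy $|B(x)|-1\le2CM^2\log n$. Every $B(x)$ has size at most $K=1+M\log^4n$, and so meets $B(y)$ for at most $K^2$ items $y$. Among the $n/2$ items above we can therefore greedily choose a set $D$ with $|D|\ge n/(2K^2)$ for which the sets $B(x)$, $x\in D$, are pairwise disjoint.

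Call $x\in D$ \emph{hidden} if $B(x)\setminus\{x\}$ contains no defective. These events are independent and depend only on the status of items outside $D$. Each has probability at least $(1-\alpha)^{2CM^2\log n}=n^{-1/2}$.

Reveal the status of all items outside $D$, and then that of the items of $D$ that are not hidden. This determines all test results, because a test containing a hidden item holds at most one defective and $t\ge2$. The hidden items are still defective independently with probability $\alpha$. Put $\mu=\min\{\alpha,1-\alpha\}$, and let $\vec Z$ be the number of hidden items. The success probability is then at most
\[
 \Erw\big[(1-\mu)^{\vec Z}\big]\le\big(1-\mu n^{-1/2}\big)^{|D|}\le\exp\big(-\mu\sqrt n/(2K^2)\big)=o(1).\qedhere
\]
\end{proof}

\appendix
\section{Standard Inequalities}\label{App:Tools}

\begin{theorem}[Bounded differences \cite{mcdiarmid}]\label{Thm:McD}
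Let $\vec Z$ be a function of $N$ independent random variables that changes by at most $d$ when one of them is changed. Then for every $\lambda>0$,
\[
 \pr\big(|\vec Z-\Erw\vec Z|\ge\lambda\big)\le2\exp\Big(-\frac{2\lambda^2}{Nd^2}\Big).
\]
\end{theorem}

\begin{fact}[{\cite[Section~11.1]{CT}}]\label{Fact:Binom}
For integers $0\le i\le N$ with $N\ge1$,
\[
 \frac{\e^{NH(i/N)}}{N+1}\le\binom Ni\le\e^{NH(i/N)}.
\]
\end{fact}

\begin{fact}[{\cite[Chapter~2]{CT}}]
Random variables $\vX,\vY,\vec Z$ with finitely many values satisfy the chain rule $\cH(\vX,\vY\mid\vec Z)=\cH(\vX\mid\vec Z)+\cH(\vY\mid\vX,\vec Z)$ and the inequality $\cH(\vX\mid\vY,\vec Z)\le\cH(\vX\mid\vec Z)$. If $\vX$ and $\vec Z$ are independent, then $\cH(\vX\mid\vec Z)=\cH(\vX)$.
\end{fact}

\end{document}
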